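\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{The coupled Volterra system: all elementary solutions and a sharp criterion for the absence of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coupled Volterra system of Lou, Tong, Jia and Li, with coupling constant $\alpha$, is solved for arbitrary bounded initial data by entire $\tau$ functions. For $\alpha\neq0$, every nondegenerate solution of finite amplitude that is rational in time and in trigonometric and hyperbolic functions is proved to be given by Casorati determinants, whatever its degree and number of phases. For $\alpha\geq0$, the bounded data that never lead to a singularity are determined exactly. Together these results show that for $\alpha>0$ the only nonsingular solutions in the above class are multisolitons, which proves the conjecture of those authors on positons and complexitons. For $\alpha<0$, nonsingular solutions arise from a dense set of data.
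\end{abstract}

\maketitle

\section{Introduction}

The Volterra lattice \cite{KvM}
\begin{equation}
u_n'=u_n(u_{n-1}-u_{n+1}),\qquad n\in\mathbb Z, \label{V}
\end{equation}
where the prime denotes $d/dt$, is an integrable discretization of the KdV equation. Lou, Tong, Jia and Li \cite{Lou} extended it to the real system
\begin{equation}
\begin{split}
a_n'&=a_n(a_{n-1}-a_{n+1})+\alpha b_n(b_{n-1}-b_{n+1}),\\
b_n'&=a_n(b_{n-1}-b_{n+1})+b_n(a_{n-1}-a_{n+1}),
\end{split}\label{cV}
\end{equation}
which discretizes a coupled KdV system. They gave a Lax pair and found solutions with one or two phases by substituting rational expressions of low degree in elliptic, trigonometric and hyperbolic functions. As in their paper, a solution will be called \emph{analytical} if it has no singularity for $n\in\mathbb Z$ and $t\in\mathbb R$. They left the $\tau$ function and the general multisoliton solutions open, and they conjectured that for $\alpha>0$ no positon or complexiton is analytical.

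Zhao and Zhu \cite{ZZ} then related \eqref{cV} to the complex Volterra lattice and obtained multisolitons, multipositons and multinegatons by Darboux transformations. For the Toda lattice such solutions, and complexitons, are given by Casorati determinants \cite{Nimmo,SM,MM}. These constructions do not show whether a rational expansion can produce anything else. Nor do they decide which solutions are analytical: the regularity of the positon in \cite{ZZ} was tested numerically.

Global existence is well understood for the Toda lattice with a self-adjoint Lax operator. Bounded data are treated in \cite{Teschl} and unbounded data in \cite{KXZ}, and Zhang \cite{Zhang} recently found the exact phase space. Without self-adjointness, Kodama and Ye \cite{KY} showed that the \emph{finite} indefinite Toda lattice blows up, and Gesztesy, Holden and Teschl \cite{GHT} proved global existence for almost all complex algebro-geometric data. We know of no earlier criterion for the infinite lattice with general data of variable sign.

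In section II we solve \eqref{cV} for all bounded data. Section III classifies the elementary solutions, that is, the solutions of finite amplitude given by trigonometric and hyperbolic expansions of any degree. In section IV we determine all analytical solutions with bounded data for $\alpha\geq0$, with no assumption of decay or periodicity, and prove the conjecture. Section V treats $\alpha<0$, and the last section contains a summary. The main new results are Theorems 2, 3 and 4.

\section{The general solution of the coupled Volterra system}

For $\alpha\ne0$, the system \eqref{cV} states that both sequences
\begin{equation}
u_n^\pm=a_n\pm\sqrt\alpha\,b_n \label{upm}
\end{equation}
solve \eqref{V} (compare \cite{ZZ}). They are real for $\alpha>0$ and complex conjugate for $\alpha<0$. For $\alpha=0$, $a_n$ solves \eqref{V} and $b_n$ solves its linearization. We therefore study complex solutions of \eqref{V}.

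Each solution gives two solutions, labelled by $s=0,1$,
\begin{equation}
A_j=u_{2j+s}u_{2j+s+1},\qquad B_j=u_{2j+s-1}+u_{2j+s}, \label{miura}
\end{equation}
of the Toda lattice
\begin{equation}
A_j'=A_j(B_j-B_{j+1}),\qquad B_j'=A_{j-1}-A_j. \label{T}
\end{equation}
Write $\nabla g_j=g_{j+1}-g_j$ and $\Delta g_j=g_{j+1}-2g_j+g_{j-1}$. If $A_j\not\equiv0$, then
\begin{equation}
(\log A_j)''=\Delta A_j. \label{T2}
\end{equation}
The equations determine all Taylor coefficients from the data, so a solution whose components are holomorphic near the initial time is unique. Throughout, $C$ denotes constants that do not depend on the lattice site.

Given bounded data for \eqref{T}, let $J$ be the tridiagonal operator on $\ell^2(\mathbb Z)$ with $J_{jj}=B_j(0)$ and $J_{j,j+1}=J_{j+1,j}=\sqrt{A_j(0)}$, for any choice of the roots. Let $\Pi_j$ be the projection onto the span of the basis vectors $e_i$, $i\le j$, and put
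\begin{equation}
\tau_j(t)=\det\left(\Pi_je^{-tJ}\Pi_j\,e^{t\Pi_jJ\Pi_j}\right), \label{tau}
\end{equation}
a Fredholm determinant on the range of $\Pi_j$. For the two chains \eqref{miura} we denote this function by $\hat\tau_{2j+s}$.

\medskip\noindent{\bf Theorem 1.} {\em For bounded complex data the functions $\tau_j$ are entire, $\tau_j(0)=1$, $\tau_j'(0)=0$, and
\begin{equation}
|\tau_j(t)|\le e^{C(1+|t|^2)},\qquad j\in\mathbb Z,\ t\in\mathbb C. \label{growth}
\end{equation}
The solutions of \eqref{T} and \eqref{V} are meromorphic in the whole $t$ plane and are given by
\begin{align}
A_j&=(\log\tau_j)'',& B_j&=B_j(0)+\left(\log\frac{\tau_{j-1}}{\tau_j}\right)',\label{solT}\\
u_nu_{n+1}&=(\log\hat\tau_n)'',& u_n&=u_n(0)+\left(\log\frac{\hat\tau_{n-1}}{\hat\tau_n}\right)'.\label{solV}
\end{align}}

Determinants of this kind occur in \cite{BD}, and entire $\tau$ functions are constructed in \cite{SW,KXZ,Zhang}. What we need later is the uniform bound \eqref{growth} for data of arbitrary sign.

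\medskip\noindent{\bf Proof.} Expand the operator in \eqref{tau} as $1+K(t)$, where $K(t)=\sum_{m\geq1}K_mt^m$ and $\|K_m\|\le(2\|J\|)^m/m!$. When $K_m$ acts on $e_i$ with $i\le j-m$, the projections have no effect, so $K_me_i=0$. Hence $\sum_{k\le m}K_kt^k$ has rank at most $m$, and $K_m$ has trace norm at most $m(2\|J\|)^m/m!$. Thus $\tau_j$ is entire, and $\tau_j'(0)=0$ because $K_1=0$. The $(m+1)$st singular value of $K(t)$ is at most
\[
\sum_{k>m}\frac{(2\|J\||t|)^k}{k!}\le2^{-m}e^{4\|J\||t|}.
\]
Therefore $|\tau_j(t)|\le\prod_{m\ge0}(1+2^{-m}e^{4\|J\||t|})$, which gives \eqref{growth}.

Now restrict $J$ to the sites $-L,\dots,L$. This preserves the above bounds and does not change $K_m$ once $L\ge|j|+2m$. So the truncated $\tau_j$ converges to $\tau_j$ locally uniformly as $L\to\infty$.

For the truncated matrix, $\tau_j=e^{\sigma t}D_j$, where $\sigma=\sum_{i=-L}^jB_i(0)$ and $D_j$ is the principal minor of $e^{-tJ}$ on the sites $-L,\dots,j$. Let $D^r$, $D^c$, $D^{rc}$ be the minors obtained from $D_j$ by replacing its last row, its last column, or both, by the next one. From $(e^{-tJ})'=-Je^{-tJ}=-e^{-tJ}J$ we get
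\[
\tau_j'=-\sqrt{A_j(0)}\,e^{\sigma t}D^r=-\sqrt{A_j(0)}\,e^{\sigma t}D^c,\qquad \tau_j''=A_j(0)e^{\sigma t}D^{rc}.
\]
Jacobi's identity $D_jD^{rc}-D^rD^c=D_{j+1}D_{j-1}$ then gives
\begin{equation}
\tau_j\tau_j''-\tau_j'^2=A_j(0)e^{(B_j(0)-B_{j+1}(0))t}\tau_{j+1}\tau_{j-1}. \label{bil}
\end{equation}
This identity survives the limit $L\to\infty$, and it shows that \eqref{solT} solves \eqref{T} with the given data.

Finally, Picard's theorem in $\ell^\infty$ gives a local holomorphic solution of \eqref{V}. By uniqueness it satisfies $u_nu_{n+1}=(\log\hat\tau_n)''$. Integrating $u_n'=u_{n-1}u_n-u_nu_{n+1}$ gives \eqref{solV}. \hfill$\square$

\medskip
By \eqref{upm}, this solves \eqref{cV} for $\alpha\neq0$. For $\alpha=0$, take $u_n(0)=a_n(0)+\varepsilon b_n(0)$. The Taylor coefficients of $\hat\tau_n$ are polynomials in the data, and \eqref{growth} is locally uniform in $\varepsilon$, so $\hat\tau_n$ is entire in $(t,\varepsilon)$. The solution is $a_n=u_n$, $b_n=\partial_\varepsilon u_n$ at $\varepsilon=0$.

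A zero of $\hat\tau_n$ is a double pole of $u_nu_{n+1}$. So, for every $\alpha$, a solution is analytical exactly when none of its $\tau$ functions has a real zero.

\section{Elementary solutions of the coupled Volterra system}

An exponential polynomial is a finite linear combination of functions $t^ke^{ct}$, with $k=0,1,\dots$ and $c\in\mathbb C$. We call a sequence of functions \emph{tame} if it can be written as $P_n/Q_n$, where all $P_n$ and $Q_n\neq0$ lie in one finite-dimensional normed space of exponential polynomials and
\begin{equation}
\|P_n\|\le C\|Q_n\|. \label{amp}
\end{equation}
Every rational expression in $n$, $t$ and in trigonometric and hyperbolic functions of finitely many phases $k_in+c_it$ has the form $P_n/Q_n$. The finite amplitude condition \eqref{amp} says that the numerator grows no faster in $n$ than the denominator. It allows singularities.

A solution of \eqref{V} is \emph{elementary} if it is tame and no $u_n$ vanishes identically. The last requirement excludes the degenerate case in which the lattice splits into independent parts.

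The known elementary solutions are described as follows. Let $\gamma\neq0$, let $\Lambda$ be a constant $N\times N$ matrix, and let $y_k(t)\in\mathbb C^N$ satisfy
\begin{equation}
y_{k+1}+\gamma y_{k-1}=\Lambda y_k,\qquad y_k'=-y_{k+1}. \label{y}
\end{equation}
The \emph{Casoratian} $\mathcal C_j=\det(y_{j+1},\dots,y_{j+N})$, which is $1$ for $N=0$, satisfies
\[
\mathcal C_j\mathcal C_j''-\mathcal C_j'^2=\gamma(\mathcal C_{j+1}\mathcal C_{j-1}-\mathcal C_j^2).
\]
This is Theorem 2.1 of \cite{MM} after a rescaling of $y_k$ and $t$. Hence, for any constant $\beta$, the choice $f_j=\mathcal C_j$ in
\begin{equation}
A_j=\gamma+(\log f_j)''=\gamma\frac{f_{j+1}f_{j-1}}{f_j^2},\qquad B_j=\beta+\left(\log\frac{f_{j-1}}{f_j}\right)' \label{f}
\end{equation}
solves \eqref{T}. The next theorem shows that there are no other elementary solutions. It applies to \eqref{cV} for every $\alpha\neq0$.

\medskip\noindent{\bf Theorem 2.} {\em Every elementary solution of \eqref{V}, real or complex, has the form
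\begin{equation}
u_n=\rho_n+\left(\log\frac{\hat f_{n-1}}{\hat f_n}\right)', \label{uf}
\end{equation}
where $\rho_{n+2}=\rho_n$ are constants and each of the sequences $\hat f_{2j}$ and $\hat f_{2j+1}$ is a Casoratian, with the same $\gamma\neq0$.}

\medskip\noindent{\bf Proof.} Choose a basis $c_1,\dots,c_h$ of the additive group $\Gamma$ generated by the exponents in $P_n$ and $Q_n$, and put $E_i=e^{c_it}$. The ring $\mathcal R=\mathbb C[t,E_1^{\pm1},\dots,E_h^{\pm1}]$ has unique factorization. Its units are the nonzero multiples of $e^{ct}$, $c\in\Gamma$. Let $\mathcal K$ be its field of fractions and $v_p$ the order at a prime $p$. We use three facts.

(a) Differentiation does not raise the degree in $t$, $E_i$ or $E_i^{-1}$. If a prime $p$ divided $p'$, then $p'/p$ would be constant and $p$ would be a unit. Hence $(\log p)''$ has a double pole at $p$ and no other pole.

(b) By compactness, $\|PQ\|$ is comparable to $\|P\|\|Q\|$ on finite-dimensional subspaces of $\mathcal R$. Hence sums, products and derivatives of tame sequences are tame, and a tame sequence contained in a finite-dimensional subspace of $\mathcal K$ is bounded there. In particular $A_j$ and $B_j$ are tame. The numerator and denominator of $A_j$ have at most $C$ prime factors, counted with multiplicity.

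(c) Call the ray $\arg t=\theta$ generic if $\mathrm{Re}(ce^{i\theta})\ne0$ for all nonzero $c\in\Gamma$. This excludes only countably many $\theta$. On a generic ray each nonzero $F\in\mathcal K$ satisfies $F\sim\kappa t^de^{ct}$, $F'/F\to c$ and $(\log F)''\to0$, for some $\kappa\neq0$, $d\in\mathbb Z$ and $c\in\Gamma$.

\smallskip\noindent{\bf Step 1: the poles.} We construct functions $f_j\in\mathcal R$ for either of the chains \eqref{miura}. Choose nonzero $g_j\in\mathcal K$ with $A_j=g_{j+1}g_{j-1}/g_j^2$. By \eqref{T2}, $A_j-(\log g_j)''$ is an affine function of $j$.

Call a prime $p$ transient if $Z_p=\{j:v_p(A_j)\ge0\}$ is unbounded above and below. Any other prime is a pole of $A_j$ for all $j$ in a half-line. By (b), these other primes form a finite set $\mathcal P$.

Let $p$ be transient. Subtract from $v_p(g_j)$ an affine function of $j$ so that the result $\nu_j(p)$ vanishes at two points of $Z_p$. Modulo elements with no pole at $p$, the expression $A_j-\nu_j(\log p)''$ is affine in $j$ and vanishes at these two points. It therefore has no pole at $p$ for any $j$. Consequently $\nu_j=0$ on $Z_p$, and $\Delta\nu_j=v_p(A_j)=-2$ off $Z_p$.

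Between consecutive points $j_1<j_2$ of $Z_p$ we obtain $\nu_j=(j-j_1)(j_2-j)\geq0$. Moreover
\[
j_2-j_1-1=\nu_{j_1+1}\le\Delta\nu_{j_1}=v_p(A_{j_1})\le C.
\]
So the $\nu_j(p)$ are nonnegative integers, bounded uniformly in $j$ and $p$. The product $f_j=\prod p^{\nu_j(p)}$ over the transient primes divides a fixed power of the denominator of $A_j$. After multiplication by units, all $f_j$ thus lie in one finite-dimensional space. No prime divides all of them.

The sequence $\tilde A_j=A_j-(\log f_j)''$ is tame, and \eqref{T2} gives
\[
\Delta\tilde A_j=\sum_{p\in\mathcal P}v_p(A_j)(\log p)''.
\]
Hence $\tilde A_j$ stays in a finite-dimensional space, and it is bounded there. The functions $(\log p)''$ are linearly independent by (a). So the partial sums of $v_p(A_j)$ over $j$ are bounded for each $p\in\mathcal P$. But $v_p(A_j)\le-1$ on a half-line. Thus $\mathcal P$ is empty.

It follows that $\tilde A_j$ has no poles and is affine and bounded in $j$. It is therefore one fixed element $\tilde A\in\mathcal R$. Integrating \eqref{T}, we get
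\begin{equation}
B_j=\beta_j+\left(\log\frac{f_{j-1}}{f_j}\right)',\qquad A_j=\kappa_je^{(\beta_j-\beta_{j+1})t}\,\frac{f_{j+1}f_{j-1}}{f_j^2}, \label{pre}
\end{equation}
with constants $\kappa_j$ and $\beta_j$. The $\beta_j$ are bounded by (b).

\smallskip\noindent{\bf Step 2: the background.} On a generic ray write $A_j\sim\mathrm{const}\cdot t^{d_j}e^{\mu_jt}$. The pairs $(\mu_j,d_j)$ take finitely many values, and their partial sums are bounded by \eqref{pre}. Suppose that $A_j\to\infty$ for every $j$. Then $\mathrm{Re}(\mu_je^{i\theta})\geq0$, so $\mu_j=0$ for large $j$. This forces $d_j\ge1$ for large $j$, a contradiction. In the same way, $A_j$ cannot tend to $0$ for every $j$.

Since $A_j-\tilde A\to0$, the exponential polynomial $\tilde A$ has a finite nonzero limit on every generic ray. It is therefore a constant $\gamma\neq0$.

Fix one generic ray, the same for both chains, and write $\lim$ for the limit along it. Multiply each $f_j$ by a unit so that it is asymptotic to a power of $t$. The $f_j$ still lie in a finite-dimensional space. Now $\lim A_j=\gamma$ forces $\kappa_j=\gamma$ and $\beta_j=\beta_{j+1}=:\beta$ in \eqref{pre}. This proves \eqref{f}, and $\lim B_j=\beta$.

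Write $\hat f_{2j+s}$ and $\gamma_s$ for the $f_j$ and $\gamma$ of chain $s$. Integrating $u_n'=u_{n-1}u_n-u_nu_{n+1}$ gives \eqref{uf} with some constants $\rho_n$ and an additional term $\pm(\gamma_1-\gamma_0)t$. Since $u_nu_{n+1}$ has a finite limit, $\gamma_0=\gamma_1$. Then $\rho_n\rho_{n+1}=\gamma$, so $\rho_{n+2}=\rho_n$.

\smallskip\noindent{\bf Step 3: the Weyl function is rational.} Bounds on pole orders have been used in a similar way for elliptic, rational and simply periodic potentials \cite{SW,GW}. Consider the spectral problem
\begin{equation}
\psi_{j+1}+B_j\psi_j+A_{j-1}\psi_{j-1}=\lambda\psi_j. \label{lax}
\end{equation}
The ratio $m_j=\psi_{j+1}/\psi_j$ obeys $m_j=\lambda-B_j-A_{j-1}/m_{j-1}$. This recursion has two formal solutions in powers of $1/\lambda$,
\[
m_j^+=A_j/\lambda+\cdots,\qquad m_j^-=\lambda-B_j+\cdots,
\]
whose coefficients are polynomials in the $A_i$ and $B_i$. Both satisfy
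\[
m_j'=m_j^2-(\lambda-B_j)m_j+A_j .
\]
Indeed, by \eqref{T} the difference $\delta_j$ of the two sides obeys $\delta_j=A_{j-1}\delta_{j-1}/m_{j-1}^2$. Iterating this in the appropriate direction shows that $\delta_j$ vanishes to all orders.

Put $\Phi_j=(G_j,H_j,F_j)=(1,\ m_j^-+m_j^+,\ m_j^-m_j^+)/(m_j^--m_j^+)$. Then $H_j^2=1+4G_jF_j$, and $\Phi_j$ solves the linear system
\begin{equation}
G'=(\lambda-B_j)G-H,\qquad H'=2A_jG-2F,\qquad F'=A_jH-(\lambda-B_j)F. \label{lin}
\end{equation}
The recursion for $m_j$ gives
\begin{gather*}
G_j=F_{j-1}/A_{j-1},\qquad H_j=2(\lambda-B_j)G_j-H_{j-1},\\
F_j=(\lambda-B_j)^2G_j-(\lambda-B_j)H_{j-1}+A_{j-1}G_{j-1}.
\end{gather*}
So $\Phi_0$ is obtained from any $\Phi_j$ by a matrix with entries in $\mathcal K[\lambda]$.

Now put $r=f_{j-1}/f_j$, $q=\gamma f_{j+1}/f_j$, $X=rG_j$ and $Y=F_j/r$. Then $X,Y=O(1/\lambda)$ and
\[
(\lambda-\beta)X=X'+rH_j,\qquad(\lambda-\beta)Y=-Y'+qH_j,\qquad H_j=\sqrt{1+4XY}.
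\]
By induction, all coefficients of $X$, $Y$ and $H_j$ are polynomials in $q$, $r$ and their derivatives. They have no pole at a prime that does not divide $f_j$.

Taking $j=0$, we see that the coefficients of $\Phi_0$ can have poles only at the primes dividing $f_{-1}f_0$. For each of these primes, taking a $j$ with $p\nmid f_j$ bounds the order of the pole for all coefficients at once. So the coefficients have a common denominator. By \eqref{f}, all $A_i$ and $B_i$ have degree at most zero in each of $t,E_1^{\pm1},\dots,E_h^{\pm1}$, and hence so do the coefficients. Therefore they span a finite-dimensional space $V\subset\mathcal K$. Each element of $V$ has a finite limit along the ray, and its derivative tends to zero.

Consider any solution of \eqref{lin} with $j=0$ that is a Laurent series in $1/\lambda$ with coefficients in $V^3$. If it is not zero, the first and third equations show that $G$ and $F$ have lower degree in $\lambda$ than $H$. The second equation then shows that the leading coefficient of $H$ is a nonzero constant. Hence $(\lambda-\beta)\lim G=\lim H\ne0$. It follows that at most one such solution has $\lim G=1$.

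One such solution is $\Omega\Phi_0$, where $\Omega=\sqrt{(\lambda-\beta)^2-4\gamma}=\lambda-\beta+\cdots$, because $\lim(m_0^--m_0^+)=\Omega$. In a basis of $V$, the conditions \eqref{lin} and $\lim G=1$ form a finite system of linear equations over $\mathbb C[\lambda]$. Its unique solution $\Omega\Phi_0$ is therefore rational in $\lambda$.

Fix a time $t_0$ at which no $f_j$ vanishes, and substitute
\begin{equation}
\lambda=\beta+z+\gamma/z,\qquad\Omega=\gamma/z-z. \label{z}
\end{equation}
We have $m_0^\pm=(\Omega H_0\mp\Omega)/(2\Omega G_0)$, and $z\mapsto\gamma/z$ fixes $\lambda$ and reverses the sign of $\Omega$. So there is a rational function $M(z)$ whose expansion at $z=0$ is $m_0^+(t_0)$ and whose expansion at $z=\infty$ is $m_0^-(t_0)$.

\smallskip\noindent{\bf Step 4: the determinant.} Write $M=\psi_1/\psi_0$ with coprime polynomials, $\psi_0$ monic of degree $N$. Define Laurent polynomials $\psi_j(z)$ by \eqref{lax} at $t=t_0$. The ratio $\psi_{j+1}/\psi_j$ has the expansion $m_j^+$ at $0$ and $m_j^-$ at $\infty$. Hence
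\[
\psi_j=z^j(z^N+\xi_jz^{N-1}+\dots+\eta_j),\qquad\eta_j\ne0.
\]
If $N=0$, then $A_j=\gamma$ and $B_j=\beta$. Otherwise, comparing the coefficients of $z^{j+N}$ and $z^{j-1}$ in \eqref{lax} gives
\begin{equation}
B_j(t_0)=\beta+\xi_j-\xi_{j+1},\qquad A_j(t_0)=\gamma\eta_{j+1}/\eta_j. \label{coef}
\end{equation}

Identify a sequence $(y_k)$ with the linear functional $z^k\mapsto y_k$, and let $\mathcal Y$ be the space of sequences that annihilate all $\psi_j$. It is the solution space of the recurrence
\[
y_{j+N}+\xi_jy_{j+N-1}+\dots+\eta_jy_j=0,
\]
so it has dimension $N$ and a nonvanishing Casoratian. By \eqref{lax}, the span of the $\psi_j$ is invariant under multiplication by $z+\gamma/z$. Hence the vector formed from a basis of $\mathcal Y$ satisfies the first equation in \eqref{y} for some $\Lambda$. Extend it from $t_0$ to all $t$ by the second equation.

At $t=t_0$ the recurrence gives $\xi_j=\mathcal C_{j-1}'/\mathcal C_{j-1}$ and $\eta_j=(-1)^N\mathcal C_j/\mathcal C_{j-1}$. By \eqref{coef}, the solution \eqref{f} built from $\mathcal C_j$ agrees with $(A_j,B_j)$ at $t_0$, and hence for all $t$. Thus $(\log\mathcal C_j)'-(\log f_j)'$ is independent of $j$ and $t$. Replacing $f_j$ by $\mathcal C_j$ in both chains only changes the two constants $\rho_0,\rho_1$ in \eqref{uf}. \hfill$\square$

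\section{Analytical solutions of the coupled Volterra system for $\alpha\geq0$}

\noindent{\bf Theorem 3.} {\em The solution of \eqref{V} with bounded real data is analytical if and only if
\begin{equation}
u_n(0)u_{n+1}(0)\ge0\ \text{ for all }n,\qquad\text{or}\qquad u_{n+2}(0)=u_n(0)\ \text{ for all }n. \label{crit}
\end{equation}
Consequently, a solution of \eqref{cV} with bounded data is analytical for $\alpha>0$ if and only if both sequences $a_n\pm\sqrt\alpha\,b_n$ satisfy \eqref{crit}, and for $\alpha=0$ if and only if $a_n$ does.}

\medskip\noindent{\bf Proof.} Data of period two are stationary. Under the first condition in \eqref{crit}, $J$ is real and symmetric, so the truncated $\tau_j$ are positive on $\mathbb R$. Their logarithms are convex by \eqref{bil}, so they are at least $1$. The same holds in the limit, and the solution is analytical. This direction is classical \cite{Teschl}.

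Conversely, let the solution be analytical. Then all $\tau_j$ are positive on $\mathbb R$, and each $u_n$ and each $A_j$ keeps its sign. Suppose that the set $S=\{j:A_j<0\}$ is not empty for one of the chains, say for $s=0$. Put $w_j=\max(-A_j,0)$. On $S$, equation \eqref{T2} is of elliptic type, and we prove a Liouville theorem for it.

\smallskip\noindent{\bf Step 1: two bounds.} We claim that for all $j$ and all $T\ge1$,
\begin{equation}
\int_{-T}^Tw_j\,dt\le CT,\qquad\max_{|t|\le T}w_j(t)\le CT^2. \label{bounds}
\end{equation}
Let $j\in S$ and $W=-\log\tau_j$. Then $W''=w_j>0$ and $W(0)=W'(0)=0$.

Apply the two-constants theorem to $\log|\tau_j|$ in the disc $|t|<3T$ slit along $[T,2T]$. This function is at most $-W(T)$ on the slit, and at most $CT^2$ on the circle by \eqref{growth}. The harmonic measure $\omega>0$ of the slit at $0$ does not depend on $T$. Hence $0\le-\omega W(T)+CT^2$. The same argument applies to $W(-T)$. By convexity, $|W'(\pm T)|\le W(\pm2T)/T\le CT$, which is the first bound.

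For real $t_1$ with $|t_1|\le T$, put $g(z)=\tau_j(t_1+z)e^{W(t_1)+W'(t_1)z}$. Convexity gives $|g|\le1$ on $\mathbb R$, while $\log|g|\le CT^2$ for $|z|\le T$. In the upper or lower half of this disc, the arc has harmonic measure at most $C|z|/T$ at the point $z$. Thus $\log|g(z)|\le CT|z|$. Cauchy's estimate on the circle $|z|=1/(2T)$ gives $w_j(t_1)=-g''(0)\le CT^2$.

\smallskip\noindent{\bf Step 2: an energy inequality.} For $j\in S$ put $x_j=\log w_j$. Since $A_{j\pm1}\ge-w_{j\pm1}$, equation \eqref{T2} gives $x_j''\ge-\Delta w_j$. Let $\ell_j=\log(1+w_j)$, which vanishes for $j\notin S$. Let $\varphi_j(t)\ge0$ be smooth in $t$, with compact support in $\mathbb Z\times\mathbb R$. Multiplying by $\varphi_j^2\ell_j$, and summing and integrating by parts, we obtain
\begin{equation}
\int\Big[\sum_{j\in S}(\varphi_j^2\ell_j)'x_j'+\sum_{j\in\mathbb Z}\nabla(\varphi_j^2\ell_j)\nabla w_j\Big]dt\le0. \label{test}
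\end{equation}
We have $\ell_j'=w_jx_j'/(1+w_j)$ and $(1+w_j)\ell_j^2\le w_j^2$. Young's inequality therefore gives
\[
(\varphi_j^2\ell_j)'x_j'\ge\tfrac12\varphi_j^2\ell_j'x_j'-2w_j\varphi_j'^2.
\]

Let a bar denote the larger of the values at $j$ and $j+1$. Then $\nabla(\varphi_j^2\ell_j)$ differs from $\bar\varphi_j^2\nabla\ell_j$ by at most $2\bar\ell_j\bar\varphi_j|\nabla\varphi_j|$. Also $(\nabla w_j)^2\le(1+\bar w_j)\nabla\ell_j\nabla w_j$. Hence
\[
\nabla(\varphi_j^2\ell_j)\nabla w_j\ge\tfrac12\bar\varphi_j^2\nabla\ell_j\nabla w_j-2(1+\bar w_j)\bar\ell_j^{\,2}(\nabla\varphi_j)^2.
\]
Substituting both estimates in \eqref{test} yields
\begin{equation}
\int\Big[\sum_{j\in S}\varphi_j^2\ell_j'x_j'+\sum_{j\in\mathbb Z}\bar\varphi_j^2\nabla\ell_j\nabla w_j\Big]dt\le4\mathcal E(\varphi), \label{energy}
\end{equation}
where
\[
\mathcal E(\varphi)=\int\sum_{j\in\mathbb Z}\left[w_j\varphi_j'^2+(1+\bar w_j)\bar\ell_j^{\,2}(\nabla\varphi_j)^2\right]dt.
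\]
Every term on the left of \eqref{energy} is nonnegative.

\smallskip\noindent{\bf Step 3: the cutoff.} We use the logarithmic cutoff familiar from Liouville theorems in the plane, stretched in the lattice direction to absorb the factor $\bar\ell_j^{\,2}$. Let $\eta$ be smooth, with $0\le\eta\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-\frac32,\frac32]$. For $k\geq1$ put
\[
\chi_k(j,t)=\eta\left(\frac t{2^k}\right)\eta\left(\frac j{k2^k}\right).
\]
For $|t|\le2^{k+1}$, the bounds \eqref{bounds} give $\bar\ell_j\le Ck$, and the integral of $1+\bar w_j$ over this interval is at most $C2^k$. At most $Ck2^k$ sites contribute to $\mathcal E(\chi_k)$, so
\[
\mathcal E(\chi_k)\le C\,k2^k\cdot2^k\left(\frac1{4^k}+\frac{k^2}{k^24^k}\right)\le Ck.
\]
For different $k$, the pairs $(\chi_k',\nabla\chi_k)$ have disjoint supports. Take
\[
\varphi=\frac1\Sigma\sum_{k=k_0}^{k_1}\frac{\chi_k}k,\qquad\Sigma=\sum_{k=k_0}^{k_1}\frac1k .
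\]
Then $\varphi=1$ for $|j|,|t|\le2^{k_0}$, and $\mathcal E(\varphi)\le C/\Sigma\to0$ as $k_1\to\infty$. Since $k_0$ is arbitrary, \eqref{energy} shows that $w_j(t)$ is a constant $w>0$, independent of $j$ and $t$. So $A_j\equiv-w$, and by \eqref{T} all $B_j$ equal one constant $\beta$.

\smallskip\noindent{\bf Step 4: return to the Volterra lattice.} We now have $u_{2j}u_{2j+1}=-w$ and $u_{2j-1}+u_{2j}=\beta$, so
\[
u_{2j}'=w+\beta u_{2j}-u_{2j}^2 .
\]
The two equilibria of this equation have opposite signs. A solution between them passes through zero, which $u_{2j}$ cannot do. A solution outside them blows up at a finite positive or negative time. Hence $u_{2j}$ is constant, and so is $u_{2j+1}$. Since no $u_n$ is zero, \eqref{V} gives $u_{n-1}=u_{n+1}$. The statements about \eqref{cV} follow from section II. \hfill$\square$

\medskip
Steps 1--3 also prove the following statement for the Toda lattice. A solution of \eqref{T} with bounded real data is analytical if and only if all $A_j(0)\ge0$ or the data do not depend on $j$. A finite lattice is the case in which only finitely many $A_j$ are nonzero, so this contains the blow-up result of \cite{KY}.

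We can now prove the conjecture of \cite{Lou}. For $\gamma>0$, the Casorati solutions are named after the spectrum of $\Lambda$ \cite{MM}. Eigenvalues inside $[-2\sqrt\gamma,2\sqrt\gamma]$ give positons, the endpoints give rational solutions, real eigenvalues outside give negatons, and nonreal eigenvalues give complexitons.

\medskip\noindent{\bf Theorem 4.} {\em A real, elementary and analytical solution of \eqref{V} is stationary or a multisoliton. In the second case $\gamma>0$, and each of the two Casoratians in \eqref{uf} is built from components
\begin{equation}
y_k^{(a)}=z_a^ke^{-z_at}+\kappa_a(\gamma/z_a)^ke^{-\gamma t/z_a},\qquad a=1,\dots,N, \label{soliton}
\end{equation}
with real $\kappa_a\neq0$ and distinct real $z_a$, $0<|z_a|<\sqrt\gamma$. This applies to each of $a_n\pm\sqrt\alpha\,b_n$ when $\alpha>0$. Hence in that case \eqref{cV} has no analytical positons or complexitons, of any order and with any number of phases.}

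\medskip\noindent{\bf Proof.} We first show that the data are bounded. Take the functions $f_j$ of Step 2 in the proof of Theorem 2, rescaled for the moment to norm one. They have no real zeros, because $A_j$ has no real poles. Since $A_j$ keeps its sign, $\log|f_j|+\frac12t^2\,\mathrm{Re}\,\gamma$ is either convex or concave on $\mathbb R$.

Suppose that $f_j(0)\to0$ along a subsequence. We may assume that $f_j\to f\ne0$. Choose $\delta>0$ so that $f$ does not vanish at $\pm\delta$ and $2\delta$. The values of a convex or concave function at these three points bound its value at $0$ from below, which gives a contradiction. So $|f_j(0)|$ is bounded away from zero, and $u_n(0)$ is bounded by \eqref{uf}.

By Theorem 3, either the solution is stationary or $A_j>0$ in both chains. In the second case take $t_0=0$. The operator $J$ is bounded and self-adjoint. If $J_+$ and $J_-$ are its restrictions to $j\geq1$ and $j\le0$, the usual continued fraction expansions \cite{Teschl} give
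\[
m_0^+=A_0\langle e_1,(\lambda-J_+)^{-1}e_1\rangle,\qquad m_0^-=1/\langle e_0,(\lambda-J_-)^{-1}e_0\rangle .
\]
Thus $\mathrm{Im}\,m_0^+<0<\mathrm{Im}\,m_0^-$ for $\mathrm{Im}\,\lambda>0$, with opposite signs for $\mathrm{Im}\,\lambda<0$. In particular $G_0$ is holomorphic and nonzero off the real axis. Since $\Omega G_0$ is rational, $G_0^2$ has odd order at the points $\beta\pm2\sqrt\gamma$. These points must therefore be real, so $\beta$ is real and $\gamma>0$.

For $\mathrm{Im}\,z>0$, the map \eqref{z} sends $|z|<\sqrt\gamma$ to $\mathrm{Im}\,\lambda<0$ and $|z|>\sqrt\gamma$ to $\mathrm{Im}\,\lambda>0$. In the first region $M=m_0^+$, and in the second $M=m_0^-$. So the real rational function $M$ maps the upper half-plane into itself, and
\[
M(z)=z+\mathrm{const}+\sum_{i=1}^N\frac{\sigma_i}{\omega_i-z},
\]
with $\sigma_i>0$ and distinct real $\omega_i\ne0$.

Put $z^*=\gamma/z$ and $\lambda_i=\lambda(\omega_i)$. From $(\omega_i-z)(\omega_i-z^*)=\omega_i(\lambda_i-\lambda)$ we get
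\begin{equation}
\frac{\psi_1(z)\psi_0(z^*)-\psi_0(z)\psi_1(z^*)}{z-z^*}
=\left[1+\sum_{i=1}^N\frac{\sigma_i/\omega_i}{\lambda_i-\lambda}\right]\prod_{i=1}^N\omega_i(\lambda_i-\lambda). \label{wr}
\end{equation}
This is a polynomial of degree $N$ in $\lambda$. If $\omega_i>0$, then $\lambda_i\ge\beta+2\sqrt\gamma$, and the bracket changes sign between $\lambda_i$ and the next pole to its right, or $+\infty$. If $\omega_i<0$, the same happens to the left of $\beta-2\sqrt\gamma$. This gives one zero for each distinct value of $\lambda_i$. A repeated value occurs exactly twice, lies strictly outside $[\beta-2\sqrt\gamma,\beta+2\sqrt\gamma]$, and is itself a zero of \eqref{wr}. So \eqref{wr} has $N$ distinct real zeros $\lambda(z_a)$, with $z_a$ real and $0<|z_a|<\sqrt\gamma$.

The vectors $(\psi_0,\psi_1)$ at $z_a$ and at $z_a^*$ are real and proportional. They are nonzero because $\psi_0$ and $\psi_1$ are coprime. By \eqref{lax}, there is a real $\kappa_a\neq0$ with $\psi_j(z_a)+\kappa_a\psi_j(z_a^*)=0$ for all $j$. So the $N$ independent sequences \eqref{soliton} at $t=0$ form a basis of $\mathcal Y$. They also satisfy $y_k'=-y_{k+1}$, which completes the proof. \hfill$\square$

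\medskip
The solution $u_{2j}=j+\frac12$, $u_{2j+1}=e^{-t}$ is analytical, violates \eqref{crit}, and is not of the form \eqref{uf}. Hence neither the boundedness in Theorem 3 nor the condition \eqref{amp} in Theorems 2 and 4 can be dropped.

\section{Analytical solutions of the coupled Volterra system for $\alpha<0$}

For $\alpha<0$, the real solutions of \eqref{cV} are
\[
a_n=\mathrm{Re}\,u_n,\qquad b_n=\mathrm{Im}\,u_n/\sqrt{-\alpha},
\]
where $u_n$ is any complex solution of \eqref{V}. No condition like \eqref{crit} is needed in this case.

\medskip\noindent{\bf Theorem 5.} {\em Let $u_n$ be a solution of \eqref{V} that has bounded data or is elementary. For all but countably many real $\theta$, both
\[
e^{i\theta}u_n(e^{i\theta}t)\qquad\text{and}\qquad u_n(t+i\theta)
\]
give analytical solutions of \eqref{cV} with $\alpha<0$. In particular, the data of analytical solutions are dense in $\ell^\infty\times\ell^\infty$.}

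\medskip\noindent{\bf Proof.} Both expressions solve \eqref{V}. Each $u_n$ is meromorphic in the plane, by Theorem 1 or by definition, so the poles of all the $u_n$ form a countable set. The line $\mathbb R+i\theta$ meets this set for only countably many $\theta$. The same is true of the line $e^{i\theta}\mathbb R$, where for an elementary solution we choose the origin of time outside the set. The first solution has the data $e^{i\theta}u_n(0)$, and small $\theta$ gives the density. \hfill$\square$

\medskip
So every positon, negaton or complexiton, including all those of \cite{ZZ}, becomes analytical after a generic imaginary shift of time. The shift does not change $\Lambda$. By Theorem 2, all analytical elementary solutions are of this Casorati type.

The same shift, applied to the classical elliptic solution of \eqref{V}, supplies the cnoidal waves for $\alpha<0$ that were not found in \cite{Lou}. Let $\zeta$ be the Weierstrass zeta function of a rectangular lattice. Let $k$ and $c$ be real, with $2k$ not a period, and put
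\[
u_n=c\left[\zeta(x-k)-\zeta(x)+\zeta(2k)-\zeta(k)\right],\qquad x=kn+ct+i\theta .
\]
This elliptic function of $x$ has poles at $0,k$ and zeros at $2k,-k$. Hence
\[
u_n'/u_n=c[\zeta(x-2k)+\zeta(x+k)-\zeta(x-k)-\zeta(x)]=u_{n-1}-u_{n+1}.
\]
The solution is bounded and analytical whenever $i\theta$ is not a period.

\section{Summary and discussions}

The coupled Volterra system \eqref{cV} has been solved for all bounded data and all $\alpha$ by the $\tau$ function \eqref{tau}. For $\alpha\ne0$, its elementary solutions are all of Casorati type. Raising the degree or the number of phases in a trigonometric or hyperbolic expansion therefore cannot give a new kind of nondegenerate solution of finite amplitude.

The sign of $\alpha$ decides which solutions are analytical. For $\alpha\ge0$ and bounded data, the explicit condition \eqref{crit} is necessary and sufficient. For $\alpha>0$, the only nonstationary analytical elementary solutions are the multisolitons, as conjectured in \cite{Lou}. For $\alpha<0$, an arbitrarily small rotation of the data removes every real singularity.

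Three questions are not settled here. Theorem 3 concerns both directions of time and does not identify the data that are regular for $t>0$ only. Theorem 2 does not cover expansions in elliptic functions. For $\alpha<0$, the exact criterion is stated through the zeros of the $\tau$ functions and not directly through the data.

\end{document}
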